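\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thm-defi}[thm]{Theorem-Definition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\xX}{\mathcal{X}}
\newcommand{\unxX}{\underline{\mathcal{X}}}
\newcommand{\unC}{\underline{C}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\Ob}{\mathcal{O}b}
\newcommand{\Coo}{\mathcal{C}^\infty}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\dd}{\mathrm{d}}
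\newcommand{\virt}{^{\mathrm{vir}}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\At}{At}

\title[Cosection Localization by Perturbation]{Cosection Localization for D-Manifolds by Perturbing the Section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Savvas's localization and vanishing theorem for the integral virtual class of a proper $(-2)$-shifted symplectic derived scheme with a cosection. The localized class is the Euler class of one perturbed section. The same argument proves his theorem for d-manifolds under a tameness condition, which holds for all locally analytic d-manifolds and all those of Borisov--Joyce. With no condition that theorem is false: we exhibit a compact, oriented d-manifold with a surjective real cosection and virtual count one.
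\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kiem and Li \cite{KL} proved that the virtual cycle of a perfect obstruction theory is supported where a cosection of the obstruction sheaf fails to be surjective. Moduli spaces of sheaves on Calabi--Yau fourfolds lie outside this framework. They are $(-2)$-shifted symplectic \cite{PTVV}, and Borisov--Joyce \cite{BJ} obtain their integral virtual classes by converting them into d-manifolds \cite{Joyce}.

Cosection localization in this setting is the subject of the paper \cite{Sav} of Savvas. His argument gives Siebert's topological normal cone \cite{Siebert} a fundamental class and intersects it with an auxiliary section. The result is moved onto the degeneracy locus by a retraction or an inverse limit. For a symplectic derived scheme, he then runs the Borisov--Joyce construction with choices adapted to the cosection.

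Two other routes are known in the symplectic case. Kiem--Park \cite{KP} localize the Oh--Thomas cycle \cite{OT1} using square root Euler classes, for quasi-projective schemes and with $2$ inverted. A later paper of Savvas \cite{Sav2} treats projective schemes over $\bZ$ using the global Kuranishi charts of \cite{OT2}.

Here we use a single perturbation instead. Let $X$ be the zero locus of a section $s$, and let $v$ be a section that stays outside the normal cone over $X\setminus Z$. For a small function $\epsilon$, the zero locus of $s-\epsilon v$ is exactly $Z$, and the Euler class of this section is the localized class. The cone enters only as a set. In the symplectic case, $v$ is the normalized dual of the cosection, and it avoids the cone because the cone is isotropic and orthogonal to it. This works on any Borisov--Joyce d-manifold, so their gluing does not have to be revisited.

\subsection*{Statement of results}
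We call a d-manifold \emph{tame} at a point if every vector of the normal cone there is the leading term of the defining section along an arc (Definition~\ref{def:tame}).

\begin{thm*}[Theorem~\ref{thm:dman}, Lemmas~\ref{lem:arc} and~\ref{lem:BJ}]
Let $\sigma$ be a real cosection on a compact, oriented d-manifold $\xX$ of virtual dimension $n$, and let $i\colon X(\sigma)\to X$ be the locus where it is not surjective. If $\xX$ is tame outside $X(\sigma)$, there is a canonical class $[\xX]\virt_{\loc,\sigma}\in H_n(X(\sigma))$ with
\[ i_*[\xX]\virt_{\loc,\sigma}=[\xX]\virt . \]
D-manifolds with real analytic local charts are tame, and so are all d-manifolds produced by the Borisov--Joyce construction.
\end{thm*}

More generally, we prove this whenever $\sigma$ annihilates the normal cone, which is the property on which the definition of the localized class in \cite{Sav} rests. In \cite[Theorem-Definition~5.3]{Sav} the conclusion is asserted for all compact, oriented d-manifolds. We do not prove that statement, because it is false.

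\begin{thm*}[Theorem~\ref{thm:counter}]
There is a compact, oriented d-manifold of virtual dimension $0$, supported at one point, with a surjective real cosection and with $[\xX]\virt=1$.
\end{thm*}

The theorem on symplectic derived schemes in the introduction of \cite{Sav} holds as stated there, and we prove it with no added hypothesis.

\begin{thm*}[Theorem~\ref{thm:symp}]
Let $\sigma$ be a cosection on a proper, oriented $(-2)$-shifted symplectic derived scheme $\unxX$, with degeneracy locus $X(\sigma)$. The Borisov--Joyce class $[\xX_{dm}]\virt\in H_n(X;\bZ)$ is the pushforward of a class in $H_n(X(\sigma);\bZ)$. It vanishes if $\sigma$ is non-degenerate.
\end{thm*}

For a cosection defined only on an open subset, as in \cite[Theorem~5.8]{Sav}, we show that $2[\xX_{dm}]\virt$ always localizes, and that $[\xX_{dm}]\virt$ does if the function $\sigma^2$ has a square root. The factor $2$ cannot be dropped in general (Example~\ref{ex:enriques}). We do not discuss the blowup formula for complex cosections in \cite[\S6]{Sav}.

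The application in \cite{Sav} follows in full.

\begin{cor*}[Theorem~\ref{thm:PT}]
On a projective hyperk\"ahler fourfold $W$, the stable pair class $[P_n(W,\beta)]\virt$ is zero unless $n=0$ and $\beta=0$.
\end{cor*}

Several ingredients are borrowed. Perturbing an equation in the direction of a cosection goes back to Witten \cite{Witten} and Lee--Parker \cite{LP}. Our construction is a variant of the analytic Gysin map of \cite[Appendix]{KL}, also used in \cite{Sav}, in which we do not degenerate the graph of $s$ to the cone. The description of the algebraic cone by arcs is \cite[Proposition~4.7]{BF}. Cone reduction by differentiating along an arc is due to Kiem--Li \cite[\S4]{KL}; see also \cite{Chang,Qu}. The isotropy of the cone is due to Oh--Thomas \cite{OT1}, and the comparison of $s$ with $s^+$ in Lemma~\ref{lem:BJ} is close to \cite[Theorem~3.7]{BJ}.

\subsection*{Layout of the paper}
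The foundational results that we quote are stated in \S2. The perturbation is carried out in \S3. It is applied to d-manifolds in \S4, to symplectic derived schemes in \S5, and to stable pairs in \S6.

\subsection*{Notation and conventions}
We write $H_*$ for integral Borel--Moore homology. If $Z$ is closed in an oriented $N$-manifold $Y$, then $H_k(Z)=H^{N-k}(Y,Y\setminus Z)$, compatibly with enlarging $Z$ \cite[Chapter~IX]{Iversen}. Schemes are separated and of finite type over $\bC$, and their homology is taken in the analytic topology. The letter $X$ denotes the space underlying a d-manifold $\xX$, or the classical truncation of a derived scheme $\unxX$. Results of \cite{Sav} are numbered as in its arXiv version.

\section{Background on D-Manifolds and Symplectic Derived Schemes}

This section recalls how the two kinds of virtual class are defined. None of the results quoted here concerns cosections.

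\subsection{D-manifolds}
A d-manifold $\xX$ is covered by \emph{charts} $\sS_{Y,E,s}$, where $s$ is a smooth section of a real vector bundle $E$ on a manifold $Y$. In a chart, the ring of functions is $\Coo(Y)/(s)$, and $\Ob_\xX$ is the cokernel of $\dd s\colon T_Y\to E$ over this ring. Its fiber at a zero $x$ of $s$ is $\Ob(\xX,x)=E_x/\im \dd s_x$. We use two facts from \cite[\S1.4, Theorems~4.29 and~4.34]{Joyce}.

\begin{enumerate}
\item[(D1)] A compact d-manifold has a \emph{presentation}, that is, a global chart with $Y$ open in some $\bR^N$. After shrinking $Y$, an orientation of $\xX$ orients $E$.
\item[(D2)] After shrinking $Y_1$ around the zero locus, an equivalence $\sS_{Y_1,E_1,s_1}\to\sS_{Y_2,E_2,s_2}$ is given by smooth maps $f\colon Y_1\to Y_2$ and $\hat f\colon E_1\to f^*E_2$ with $\hat f s_1=f^*s_2$. At each zero, $(\dd f,\hat f)$ is a quasi-isomorphism of the complexes $[T_{Y_j}\to E_j]$, and it induces the identification of obstruction spaces.
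\end{enumerate}
In (D2) Joyce allows an error $O(s_1^2)$. This can be absorbed into $\hat f$ without changing $\hat f$ on the zero locus.

\begin{defi}[{\cite[Definition~4.1]{Sav}}]
A \emph{real cosection} is a homomorphism $\sigma$ from $\Ob_\xX$ to the structure sheaf. Locally it is given by a smooth bundle map $\tilde\sigma\colon E\to\bR$ such that
\begin{equation}\label{eq:cos}
\tilde\sigma\circ \dd s\equiv 0 \mod (s).
\end{equation}
A \emph{weak real cosection} is a family of linear maps $\sigma_x\colon\Ob(\xX,x)\to\bR$ that induces a continuous map $E|_X\to\bR$ in each chart. We allow either kind to be defined only on an open subset, and write $X(\sigma)$ for the closed set where $\sigma_x$ is zero or undefined.
\end{defi}

Let $Y$ and $E$ be oriented, of dimension $N$ and rank $r$, and put $n=N-r$. If a continuous section $s$ has no zeros outside a closed set $Z$, it pulls the Thom class of $E$ back to the \emph{localized Euler class}
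\[ e_Z(s)\in H^r(Y,Y\setminus Z)=H_n(Z). \]
This class is unchanged by homotopies through such sections and by shrinking $Y$ around $Z$. It pushes forward to $e_{Z'}(s)$ when $Z\subset Z'$. The virtual class of a compact, oriented d-manifold with presentation $\sS_{Y,E,s}$ is
\[ [\xX]\virt=e_X(s). \]
This restates the usual definition. Indeed, if $s'$ is a transverse perturbation equal to $s$ outside a compact neighbourhood $K$ of $X$, then $e_K(s)=e_K(s')$ is the class of the manifold $s'^{-1}(0)$.

\subsection{$(-2)$-shifted symplectic derived schemes}
Let $\unxX$ be such a scheme. Each space $\Ob(\unxX,x)=h^1(\bT_{\unxX}|_x)$ carries a non-degenerate symmetric form $q$, and we abbreviate $q(c,c)$ to $q(c)$.

A \emph{standard form chart} \cite[\S3.2]{BJ} provides a complex manifold $V$, holomorphic bundles $E$ and $F$, a holomorphic section $s$ of $E$, and a map $t\colon E\to F$ with $t\circ s=0$. The zero scheme of $s$ is open in $X$, and on it
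\[ \bT_{\unxX}|_X=[\,T_V\xrightarrow{\dd s}E\xrightarrow{t}F\to\cdots],\qquad \Ob(\unxX,x)=\ker t_x/\im \dd s_x . \]
By the Darboux theorem \cite[Example~5.16, Theorem~5.18]{BBJ}, every point lies in a chart where $q$ is induced by a holomorphic quadratic form on $E$ with $q(s)=0$.

A \emph{cosection} is a morphism $\sigma\colon\bT_{\unxX}|_X[1]\to\oO_X$. It is \emph{meromorphic} if it is given only on a Zariski open subset. Locally it is represented by a holomorphic map $\tilde\sigma\colon E\to\bC$ satisfying \eqref{eq:cos}. The symplectic form turns $\sigma$ into a section $w$ of the sheaf $h^1(\bT_{\unxX}|_X)$, with $\sigma_x=q(w_x,-)$. We set
\[ \sigma^2=\sigma(w)=q(w), \]
which is a regular function. The \emph{degeneracy locus} $X(\sigma)$ is the set where $\sigma^2$ is zero or undefined, and $\sigma$ is \emph{non-degenerate} on its complement.

\subsection{The Borisov--Joyce d-manifold}\label{sec:BJ}
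By \cite[Definition~3.6, Theorem~3.15]{BJ}, $X$ underlies a d-manifold $\xX_{dm}$ covered by charts $\sS_{V,E^+,s^+}$. Here $V$ is open in a standard form chart, $E^+=E/E^-$ for a smooth real subbundle $E^-$, and $s^+$ is the image of $s$. At each zero $x$ we have
\[ E^-_x\cap\im\dd s_x=0,\qquad t(E^-_x)=t(E_x), \]
and the image $O^-_x\subset\Ob(\unxX,x)$ of $E^-_x\cap\ker t_x$ is a maximal negative definite subspace for $\re q$.

The coordinate changes are induced by maps of standard form charts that respect the subbundles $E^-$. The projections $E\to E^+$ therefore induce surjections
\[ \pi_x\colon\Ob(\unxX,x)\longrightarrow\Ob(\xX_{dm},x),\qquad \ker\pi_x=O_x^-, \]
which do not depend on the chart. If $\unxX$ is proper and oriented, then $\xX_{dm}$ is compact and oriented, and $[\xX_{dm}]\virt$ is independent of all choices \cite[Corollary~3.19]{BJ}.

\section{Normal Cones and Perturbed Sections}

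We now construct the localized class. For a zero $x$ of a section $s$ of $E$, put
\[ C_x(s)=\Big\{\lim_{k\to\infty} s(y_k)/\lambda_k \ :\ y_k\to x,\ \lambda_k\to0^+\Big\}\subset E_x . \]
This is the fiber at $x$ of the cone of \cite{Siebert}. For a chart of a d-manifold $\xX$, let $C_x$ be the image of $C_x(s)$ in $\Ob(\xX,x)$. In (D2), the map $\hat f$ sends $C_x(s_1)$ into $C_x(s_2)$, and the same applies to the inverse equivalence. So $C_x$ does not depend on the chart.

An \emph{obstruction field} on an open set $U\subset X$ is a family $v_x\in\Ob(\xX,x)$, $x\in U$, that is locally represented by continuous sections of $E|_X$. By (D2), this notion is also independent of the charts. We say that $v$ \emph{avoids the cone} if $v_x\notin C_x$ for all $x\in U$.

\begin{thm-defi}\label{thm:key}
Let $\xX$ be a compact, oriented d-manifold of virtual dimension $n$, and let $i\colon Z\to X$ be a closed subset. An obstruction field $v$ on $X\setminus Z$ that avoids the cone gives a class $[\xX]\virt_v\in H_n(Z)$ with $i_*[\xX]\virt_v=[\xX]\virt$.
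\end{thm-defi}

\begin{proof}
Take a presentation $\sS_{Y,E,s}$. By Tietze's theorem and a partition of unity, $v$ lifts to a continuous section of $E$ over $Y\setminus Z$, which we also call $v$.

Every $y\in Y\setminus Z$ has a neighbourhood on which $s-\lambda v$ has no zeros for all $\lambda$ in some interval $(0,\delta]$. If not, then $s(y_k)=\lambda_kv(y_k)$ for some $y_k\to y$ and $\lambda_k\to0^+$. This gives $s(y)=0$ and $v(y)\in C_y(s)$, contrary to the hypothesis.

Average the constants $\delta$ by a partition of unity. An average is at most its largest term, so we get a positive continuous function $\epsilon$ on $Y\setminus Z$ with
\begin{equation}\label{eq:eps}
s(y)\neq\lambda v(y)\qquad\text{for } y\in Y\setminus Z \text{ and } 0<\lambda\le\epsilon(y).
\end{equation}
Decrease $\epsilon$ so that $\epsilon|v|\le\operatorname{dist}(-,Z)$ for some metric on $E$. Then $\epsilon v$ extends by zero to a continuous section on $Y$.

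The zero locus of $s-\mu\epsilon v$ is $X$ for $\mu=0$ and is $Z$ for $0<\mu\le1$. Define
\[ [\xX]\virt_v:=e_Z(s-\epsilon v). \]
By homotopy invariance, $i_*[\xX]\virt_v=e_X(s-\epsilon v)=e_X(s)$.
\end{proof}

The next proposition shows that the class is canonical. It is not needed for the existence and vanishing statements.

\begin{prop}\label{prop:indep}
The class $[\xX]\virt_v$ is independent of the lift of $v$, of $\epsilon$ and of the presentation. Two fields give the same class if all their convex combinations avoid the cone.
\end{prop}

\begin{proof}
Two choices of $\epsilon$ can be decreased linearly to their minimum, and this preserves \eqref{eq:eps}. Next, let $v^0,v^1$ be lifts of two fields as in the statement, possibly of the same field, and put $v^\mu=(1-\mu)v^0+\mu v^1$. Since $[0,1]$ is compact, the argument with sequences above gives one $\epsilon$ that serves for all $v^\mu$. Then $s-\epsilon v^\mu$ is a homotopy with zero locus $Z$.

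It remains to compare presentations. Suppose that $E=E'\oplus K$ and $s=(s',k)$, with $k$ transverse to zero. Call the restriction of $(E',s')$ to $Y'=k^{-1}(0)$, with the induced orientation, a \emph{slice} of $(Y,E,s)$. Lift $v$ on the slice and extend the lift to a section of $E'$ over $Y\setminus Z$. Thom classes are multiplicative, so
\[ e_Z(s'-\epsilon v,\,k)=e_Z\big((s'-\epsilon v)|_{Y'}\big). \]
Thus a slice gives the same class, and it suffices to show that any two presentations are slices of a third.

Let $(f,\hat f)$ be as in (D2), with $Y_2\subset\bR^{N_2}$. On a small neighbourhood $Y$ of $X\times0$ in $Y_1\times\bR^{N_2}$, put $E=E_1\oplus\bR^{N_2}$ and $s(y,u)=(s_1(y),u)$. The first presentation is the slice $u=0$.

The map $g(y,u)=f(y)+u$ is a submersion to $Y_2$. By Hadamard's lemma, $\hat f$ extends to $\hat g\colon E\to g^*E_2$ with $\hat gs=g^*s_2$. Along $X$, the pair $(\dd g,\hat g)$ is a quasi-isomorphism, because $(\dd f,\hat f)$ is one. As $\dd g$ is onto, $\hat g$ is onto near $X$, and along $X$ the map $\dd s$ takes $\ker\dd g$ isomorphically to $K=\ker\hat g$. Split $E=g^*E_2\oplus K$ and write $s=(g^*s_2,k)$. Near $X$, the section $k$ is then transverse and $g\colon k^{-1}(0)\to Y_2$ is a local diffeomorphism. This map is injective on the compact set $X$, so it is a diffeomorphism between neighbourhoods of $X$. Hence the second presentation is also a slice.
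\end{proof}

\section{Localization by Real Cosections}

A cosection that annihilates the cone supplies a field that avoids it. We first give a criterion for this, then deduce the localization theorem, and finally show that the theorem fails with no hypothesis.

\subsection{Cone reduction along arcs}

\begin{defi}\label{def:tame}
A vector $c\in E_x$ is a \emph{leading term} of $s$ if there are a smooth arc $\gamma$ with $\gamma(0)=x$ and an integer $k\geq1$ such that, in a local trivialization,
\begin{equation}\label{eq:arc}
s(\gamma(\tau))=\tau^kc+O(\tau^{k+1}).
\end{equation}
A d-manifold is \emph{tame} at $x$ if every element of $C_x$ is represented by a leading term. By (D2), this does not depend on the chart.
\end{defi}

\begin{lem}\label{lem:arc}
If $s$ is real analytic near $x$, then every $c\in C_x(s)$ is a leading term along a real analytic arc.
\end{lem}

\begin{proof}
The curve selection lemma \cite{Loj} says that a point in the closure of a semianalytic set is the value at $\tau=0$ of an analytic arc that lies in the set for small $\tau>0$. Apply it to the point $(x,0,c)$ and the set
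\[ \{(y,\lambda,e) : \lambda>0,\ s(y)=\lambda e\}. \]
We get $s(\gamma(\tau))=\lambda(\tau)e(\tau)$ with $e(0)=c$. After rescaling $\tau$, we have $\lambda(\tau)=\tau^k+O(\tau^{k+1})$ for some $k\ge1$.
\end{proof}

\begin{lem}\label{lem:red}
If $\tilde\sigma$ satisfies \eqref{eq:cos}, then $\tilde\sigma(c)=0$ for every leading term $c$.
\end{lem}

\begin{proof}
By \eqref{eq:arc}, $\tilde\sigma\big(\tfrac{\dd}{\dd\tau}s(\gamma(\tau))\big)=k\tau^{k-1}\tilde\sigma(c)+O(\tau^k)$. By \eqref{eq:cos}, the left side is $O(|s(\gamma(\tau))|)=O(\tau^k)$.
\end{proof}

\subsection{Cosection localization for d-manifolds}

\begin{thm}\label{thm:dman}
Let $\xX$ be a compact, oriented d-manifold of virtual dimension $n$. Assume one of the following.
\begin{enumerate}
\item $\sigma$ is a real cosection, and $\xX$ is tame at every point outside $X(\sigma)$.
\item $\sigma$ is a weak real cosection, and $\sigma_x(C_x)=0$ for every $x\notin X(\sigma)$.
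\end{enumerate}
Then there is a class $[\xX]\virt_{\loc,\sigma}\in H_n(X(\sigma))$, depending only on $\xX$ and $\sigma$, whose pushforward to $X$ is $[\xX]\virt$. In particular, $[\xX]\virt=0$ if $X(\sigma)$ is empty.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:red}, (1) implies (2). In a presentation, a metric on $E$ gives an obstruction field $v$ on $X\setminus X(\sigma)$ with $\sigma(v)=1$. By (2), it avoids the cone, so Theorem-Definition~\ref{thm:key} applies. Put $[\xX]\virt_{\loc,\sigma}=[\xX]\virt_v$. The fields with $\sigma(v)=1$ form a convex set, so this class is canonical by Proposition~\ref{prop:indep}.
\end{proof}

\begin{rmk}
Condition (2) holds on any d-manifold if the local representatives satisfy $\tilde\sigma(s)=O(|s|^2)$. For an arbitrary weak cosection, (2) holds after restricting its domain. So $[\xX]\virt$ always localizes to the union of $X(\sigma)$ and the closure of $\{x:\sigma_x(C_x)\neq0\}$.
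\end{rmk}

\subsection{A counterexample in the smooth category}

\begin{thm}\label{thm:counter}
There is a smooth map $s=(f,g)\colon\bR^2\to\bR^2$ that vanishes only at the origin, has degree $1$ there, and satisfies $\dd f\equiv0$ modulo $(f,g)$. Hence the first coordinate is a surjective real cosection on the compact, oriented d-manifold $\xX=\sS_{\bR^2,\bR^2,s}$, while $[\xX]\virt=1\in H_0(\mathrm{pt})$.
\end{thm}

\begin{proof}
In polar coordinates $(\rho,\theta)$, put $\phi=\theta-\rho^{-4}$ and
\[ f=e^{-2/\rho^2}(\cos\phi-\rho^2\sin\phi),\qquad g=e^{-1/\rho}\sin\phi . \]
Each derivative of $\cos\phi$ and $\sin\phi$ grows at most like a power of $1/\rho$ at the origin. So $f$ and $g$ extend smoothly by zero.

On a circle of radius $\rho>0$, the vector $(f,g)$ is obtained from $(\cos\phi,\sin\phi)$ by a constant triangular matrix with positive diagonal. Thus $s$ has no zeros on the circle and has winding number $1$.

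Since $\dd(-2/\rho^2)=4\rho^{-3}\dd\rho=\rho^2\dd\phi-\rho^2\dd\theta$, we have
\begin{align*}
\dd f+f\rho^2\dd\theta
&=e^{-2/\rho^2}\Big((\cos\phi-\rho^2\sin\phi)\,\rho^2\dd\phi+\dd(\cos\phi-\rho^2\sin\phi)\Big)\\
&=-e^{-2/\rho^2}\sin\phi\,\big((1+\rho^4)\,\dd\phi+2\rho\,\dd\rho\big).
\end{align*}
That is, $\dd f=-f\alpha-g\beta$, where
\[ \alpha=\rho^2\dd\theta=y_1\dd y_2-y_2\dd y_1,\qquad
\beta=e^{1/\rho-2/\rho^2}\big((1+\rho^4)\,\dd\phi+2\rho\,\dd\rho\big). \]
The form $\alpha$ is smooth on $\bR^2$, and $\beta$ extends smoothly by zero for the same reason as $f$ and $g$.
\end{proof}

\begin{rmk}
This contradicts \cite[Theorem~4.3, Proposition~5.1, Theorem-Definition~5.3]{Sav}, and the vanishing statement for d-manifolds repeated in \cite{Sav2}. On the spirals $\sin\phi=0$ we have $s=(\pm e^{-2/\rho^2},0)$. So $(1,0)$ lies in the cone but not in the kernel of the cosection. The proof of \cite[Proposition~5.1]{Sav} integrates \eqref{eq:cos} along a path and tacitly bounds its speed, whereas these spirals have infinite length.

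For weak cosections, even analyticity is not enough. The section $y^3$ on $\bR$ has virtual count $1$, and the identity of its obstruction space is a surjective weak cosection.
\end{rmk}

\section{Localization for $(-2)$-Shifted Symplectic Derived Schemes}

Let $\unxX$ be a $(-2)$-shifted symplectic derived scheme, and let $\xX_{dm}$ be any d-manifold as in \S\ref{sec:BJ}. We compute its cone and then apply Theorem-Definition~\ref{thm:key}.

\subsection{The cone of the Borisov--Joyce d-manifold}
Take one of the charts $\sS_{V,E^+,s^+}$ at a point $x$. Since $t\circ s=0$, the set $C_x(s)$ lies in $\ker t_x$. Let $\unC_x$ be its image in $\Ob(\unxX,x)$.

\begin{lem}\label{lem:BJ}
\begin{enumerate}
\item Every $c\in\unC_x$ satisfies $q(c)=0$, and $\sigma_x(c)=0$ for each cosection $\sigma$ defined near $x$.
\item The cone of $\xX_{dm}$ at $x$ is $C_x=\pi_x(\unC_x)$, and $\xX_{dm}$ is tame at $x$.
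\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma~\ref{lem:arc}, $c$ is represented by a leading term \eqref{eq:arc} along a real analytic arc $\gamma$. Lemma~\ref{lem:red} gives $\sigma_x(c)=0$.

The power series of $\gamma$ defines a holomorphic arc, and hence a map $\Spec\bC[\tau]/(\tau^k)\to X$. By \eqref{eq:arc}, $c$ is the obstruction to extending this map over $\bC[\tau]/(\tau^{k+1})$. The obstruction is defined by the morphism $\bL_{\unxX}|_X\to\bL_X$ \cite[\S4]{BF}, so it can be computed in any chart. Lift the same map to an arc $\gamma'$ in a Darboux chart with section $s'$. Then $s'(\gamma'(\tau))=\tau^kc'+O(\tau^{k+1})$, where $c'$ represents $c$. The coefficient of $\tau^{2k}$ in the identity $q(s'(\gamma'(\tau)))=0$ gives $q(c)=0$.

(2) We first claim that $C_x(s)\cap E^-_x=0$. The class of a vector in this intersection lies in $O_x^-$ and is isotropic by (1), so it is zero. The vector therefore lies in $E_x^-\cap\im\dd s_x=0$.

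It follows that $|s|\le M|s^+|$ near $x$ for some constant $M$. Otherwise a sequence $s(y_k)/|s(y_k)|$ with $y_k\to x$ would converge to a unit vector in that intersection. So whenever $s^+(y_k)/\lambda_k$ converges, a subsequence of $s(y_k)/\lambda_k$ converges too. Thus $C_x(s^+)$ is the image of $C_x(s)$. Leading terms of $s$ project to leading terms of $s^+$, so Lemma~\ref{lem:arc} gives tameness.
\end{proof}

\subsection{Localization and vanishing}

\begin{thm}\label{thm:symp}
Let $\unxX$ be proper and oriented, of virtual dimension $n$. Let $\sigma$ be a meromorphic cosection with degeneracy locus $i\colon X(\sigma)\to X$, and put $U=X\setminus X(\sigma)$.
\begin{enumerate}
\item Suppose that $\sigma$ is defined on all of $X$, or more generally that $\sigma^2$ has a continuous square root on $U$. Then there is a class $[\xX_{dm}]\virt_{\loc,\sigma}\in H_n(X(\sigma))$ with
\[ i_*[\xX_{dm}]\virt_{\loc,\sigma}=[\xX_{dm}]\virt . \]
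In particular, $[\xX_{dm}]\virt=0$ if $\sigma$ is non-degenerate on $X$.
\item In all cases, $2[\xX_{dm}]\virt$ lies in the image of $i_*$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $\sigma$ is defined on the proper scheme $X$, then the function $\sigma^2$ is locally constant, so it has a square root. Let $z$ be a continuous square root of $\sigma^2$ on $U$, let $w$ be the section dual to $\sigma$, and put $u=w/z$. Locally $u$ is represented by continuous sections of $E|_X$, so $v=\pi(u)$ is an obstruction field for $\xX_{dm}$ on $U$.

Suppose that $v_x\in C_x$. By Lemma~\ref{lem:BJ}(2), $u_x-c\in O_x^-$ for some $c\in\unC_x$. But Lemma~\ref{lem:BJ}(1) gives
\begin{equation}\label{eq:one}
q(u_x-c)=q(u_x)-2q(u_x,c)+q(c)=1-0+0,
\end{equation}
whereas $\re q\le0$ on $O^-_x$. So $v$ avoids the cone, and Theorem-Definition~\ref{thm:key} gives the class.

(2) Let $\sS_{Y,E,s}$ now be a presentation of $\xX_{dm}$. Extend $\sigma^2$ to a continuous, nowhere zero function $h$ on an open neighbourhood $Y'$ of $U$ in $Y\setminus X(\sigma)$. Let $p\colon\widetilde Y\to Y'$ be the double cover $z^2=h$. By \eqref{eq:one}, the field $\pi(w/z)$ on $p^{-1}(U)$ avoids the cone of $p^*s$.

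The proof of Theorem-Definition~\ref{thm:key} used compactness only to obtain a presentation. Applied to $p^*s$ with $Z=\emptyset$, it shows that $e_{p^{-1}(U)}(p^*s)=0$. The pushforward of this class by $p$ is twice the restriction of $[\xX_{dm}]\virt$ to $U$. The claim follows from the exact sequence $H_n(X(\sigma))\to H_n(X)\to H_n(U)$.
\end{proof}

When $\sigma$ is defined on all of $X$, the set $X(\sigma)$ is open and closed. Then $i_*$ is injective and the localized class is unique. In the meromorphic case we assert only its existence.

\begin{rmk}
If $\sigma^2=0$ at every point, the same argument localizes the class to the locus $Z$ where the sheaf map $h^1(\bT_{\unxX}|_X)\to\oO_X$ is not surjective. Near each point outside $Z$, choose a section $a_j$ of $h^1(\bT_{\unxX}|_X)$ with $\sigma(a_j)=1$. It is dual to a local cosection, so it is orthogonal to the cones $\unC_x$. Average the $a_j$ by a partition of unity to get $a$, and put $u=a+\frac12(1-q(a))w$. Then $q(u)=1$ and $u$ is orthogonal to the cones, so \eqref{eq:one} applies. This extends the existence statement for isotropic cosections in \cite{Sav2} from projective to proper schemes.
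\end{rmk}

\begin{exam}\label{ex:enriques}
The factor $2$ in Theorem~\ref{thm:symp}(2) is necessary. Let $X=B\times S$, where $B$ is an elliptic curve and $S$ is an Enriques surface. Choose nonzero classes $a\in H^1(B;\bZ/2)$ and $b\in H^1(S;\bZ/2)$. They define a $(\bZ/2)^2$-cover $\widetilde X\to X$ and a sum of flat real line bundles
\[ R=L_a\oplus L_b\oplus L_{a+b}, \]
with holonomy in $SO(3)$.

Give $\Spec\bC[y_1,y_2,y_3]$, where $\deg y_j=-1$, the form $\sum\dd y_j\,\dd y_j$. Let $\unxX$ be the quotient of its product with $T^*[-2]\widetilde X$ by the free diagonal action of $(\bZ/2)^2$. This is a proper, oriented $(-2)$-shifted symplectic derived scheme of virtual dimension $3$, with
\[ \bT_{\unxX}|_X=T_X\oplus (R\otimes\bC)[-1]\oplus\Omega_X[-2]. \]

The sections $s^+$ vanish cleanly along the manifold $X$, and $\pi$ identifies their obstruction bundle with the positive definite subbundle $R$. So $[\xX_{dm}]\virt=\pm e(R)\cap[X]$. Modulo $2$, we have $e(R)=ab(a+b)=ab^2$. The class $b^2$ is the Bockstein of $b$, and it is nonzero because $\pi_1(S)=\bZ/2$ prevents $b$ from lifting to $\bZ/4$. Hence $[\xX_{dm}]\virt\neq0$.

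The algebraic line bundle $L_a\otimes\bC$ is trivial over the complement of a finite set $P\subset B$. Pairing with a trivializing section gives a meromorphic cosection with $X(\sigma)=P\times S$. But $H_3(S)=H^1(S;\bZ)=0$, so $H_3(X(\sigma))=0$ and the class does not localize. Thus \cite[Theorem~5.8]{Sav} fails over $\bZ$, although by Theorem~\ref{thm:symp} it holds over $\bZ[1/2]$.
\end{exam}

\section{Application: Stable Pairs on Hyperk\"ahler Fourfolds}

Let $W$ be a projective hyperk\"ahler fourfold with holomorphic symplectic form $\eta$. Let $X=P_n(W,\beta)$ be the moduli space of stable pairs $I=[\oO_W\to F]$ with $[F]=\beta$ and $\chi(F)=n$. By \cite[\S1]{CMT}, it is the truncation of a proper, orientable $(-2)$-shifted symplectic derived scheme. The obstruction space at $I$ is $\Ext^2(I,I)_0$, and $q$ is the Serre pairing.

Cao--Maulik--Toda consider the vectors $\At(I)^2\lrcorner\,\eta$ and $\kappa\circ\At(I)$ in $\Ext^2(I,I)_0$, where $\At$ is the Atiyah class and $\kappa\in H^1(W,T_W)$. Applied to the universal pair, these formulas define global cosections $\sigma_\eta$ and $\sigma_\kappa$ by Serre duality; see \cite[\S9]{KP}. We quote their computation of $q$.

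\begin{prop}[{\cite[Proposition~2.18]{CMT}}]
If $n\neq0$, then $q(\At(I)^2\lrcorner\,\eta)\neq0$. If $n=0$ and $\beta\neq0$, then for a suitable $\kappa$ the two vectors span a plane on which $q$ is non-degenerate.
\end{prop}

We obtain \cite[Theorem~7.2]{Sav}, which is \cite[Claim~2.19]{CMT}.

\begin{thm}\label{thm:PT}
If $n\neq0$ or $\beta\neq0$, then $[P_n(W,\beta)]\virt=0$ in integral homology, for every orientation.
\end{thm}

\begin{proof}
Fix a connected component of $X$ and a point in it. By the proposition, one of $\sigma_\eta$, $\sigma_\kappa$ and $\sigma_\eta+\sigma_\kappa$ has nonzero square at this point. The square is constant on the component, so this cosection is non-degenerate there. Now apply Theorem~\ref{thm:symp}(1) to the component.
\end{proof}

\end{document}
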